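\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\pf}{\noindent{\bf Proof. }}

\title{On the Irreducible Components of the Variety\\
of Commuting Triples of Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We describe the components of the variety of triples of commuting complex
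$n\times n$ matrices by means of the singularities of the varieties of
commuting pairs. Let $S(m)$ be the normalized graph of the rational map
from the commuting pairs of $m\times m$ matrices to $\Hilb^m\A^2$. For
$n\geq 2$, every elementary component is obtained from the arcs
transversal to a divisor $E$ which occurs on all resolutions of some
$S(m)$, and its dimension is $n^2+2n$ minus the discrepancy of $E$.
Conversely, every exceptional divisor of a minimal model over $S(m)$ gives
a component. We deduce the corresponding results for the Hilbert scheme of
points of $\A^3$.
\end{abstract}

\section{Introduction}

Let $C_d(n)$ be the variety of $d$-tuples of commuting $n\times n$
matrices over $\C$. T.S. Motzkin and O. Taussky \cite{MT} proved that
$C_2(n)$ is irreducible. V. Baranovsky \cite{Bar} and R. Basili \cite{Bas}
proved the same for its subvariety of nilpotent pairs, a result closely
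related to the theorem of J. Brian\c{c}on \cite{Br} on the punctual
Hilbert scheme of a surface.

The closure of the set of diagonalizable triples is a component of
$C_3(n)$ of dimension $n^2+2n$, called principal. R.M. Guralnick \cite{Gu}
showed that there are other components for large $n$. It is known that
$C_3(n)$ is irreducible for $n\leq 10$ \cite{Si} and reducible for
$n\geq 29$ (see \cite{Je}). Likewise $\Hilb^n\A^3$ is irreducible for
$n\leq 11$ \cite{DJNT} and, by a result of A. Iarrobino \cite{Ia},
reducible for $n\geq 78$. These proofs of reducibility exhibit a family
which is too large to lie in the principal component. They do not identify
the component which contains it, or give its dimension. The tangent space
criteria which find components for four or more matrices \cite{JS} have
not succeeded for three; see \cite{Je} and the introduction of \cite{Si2}.

A component is called {\em elementary} if each matrix of each of its
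triples has only one eigenvalue. The general triple of any component is a
direct sum of general triples of elementary components \cite[\S 4.4]{JS},
and the difference between the dimension and $n^2+2n$ is additive. So it
is enough to study the elementary components.

In this paper we show that they are governed by the birational geometry
of $C_2(m)$. A general pair $(A,B)\in C_2(m)$ defines the subscheme
$\Spec\C[A,B]$ of $\A^2$, of length $m$. Let $S(m)$ be the normalization
of the graph of this rational map. Its canonical divisor is Cartier, so an
exceptional prime divisor $E$ of a resolution of $S(m)$ has an integer
discrepancy $a(E)$. We attach to $E$ an integer $n=n(E)$ and an
irreducible subvariety $T(E)$ of $C_3(n)$, and prove the following
(Theorem \ref{main}).
\begin{itemize}
\item[i)] Every elementary component of $C_3(n)$, $n\geq 2$, is $T(E)$ for
a divisor $E$ which occurs on all resolutions of some $S(m)$.
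\item[ii)] If $E$ is an exceptional divisor of a minimal model over
$S(m)$, then $T(E)$ is an elementary component which is not principal.
\end{itemize}
In both cases
$$\dim T(E)=n^2+2n-a(E).$$
For $\Hilb^n\A^3$ the formula becomes $3n-a(E)$.

The idea is to regard the third variable as the parameter of an arc of
commuting pairs. The theorem of Baranovsky and Basili shows that the pairs
without a cyclic vector have codimension at least two in $S(m)$. This
determines the divisor of a natural volume form, and we compute dimensions
by evaluating that form on lattices of vector fields along arcs.

A relation between triples and jets of $C_2(m)$, for a fixed third matrix
with equal Jordan blocks, was used by B.A. Sethuraman and K. \v{S}ivic
\cite{SS}. That discrepancies measure families of arcs is a basic fact of
motivic integration, see \cite{ELM}. Statements i) and ii) are modelled on
the theorems of J. Nash \cite{Nash} and of T. de Fernex and R. Docampo
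\cite{dFD} on arcs through a singular locus, although we do not use those
theorems.

We do not compute the minimal models over $S(m)$. In particular we do not
determine the least $n$ for which $C_3(n)$ or $\Hilb^n\A^3$ is reducible,
and we do not decide whether there are components smaller than the
principal one. These problems from \cite{Je} remain open. Corollary
\ref{last} says what our result gives for them.

\section{Preliminaries}

Let $N(m)\subset C_2(m)$ be the variety of nilpotent pairs. It is
irreducible of dimension $m^2-1$ \cite{Bar,Bas}. The subschemes of $\A^2$
of length $m$ supported at a given point form a variety of dimension $m-1$
\cite{Br}. Let $N_j(m)$ be the set of $(A,B)\in N(m)$ such that
$A\C^m+B\C^m$ has codimension $j$. The pairs of $N_1(m)$ are those which
have a cyclic vector. The next proof uses a double count like that of G.
Ellingsrud and M. Lehn \cite{EL}.

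\begin{lemma}\label{codim}
For $j\geq 2$ we have $\dim N_j(m)\leq m^2-1-j$.
\end{lemma}
\pf We use induction on $m$; for $m=1$ the set is empty. Let
$F\subset N(m)$ be the set of pairs
$$A=\begin{pmatrix}A'&u\\0&0\end{pmatrix},\qquad
B=\begin{pmatrix}B'&w\\0&0\end{pmatrix},$$
where $(A',B')\in N(m-1)$ and $A'w=B'u$. Over $N_i(m-1)$ it is a vector
bundle of rank $m-1+i$. For $i\geq 2$ this bundle has dimension at most
$m^2-m-1$, by induction. For $i=1$ it is irreducible of dimension $m^2-m$
and meets the open set $N_1(m)$. Hence
$\dim (F\cap N_j(m))\leq m^2-m-1$. Counting in two ways the pairs of
$N_j(m)$ together with a hyperplane containing $A\C^m+B\C^m$, we get
$$\dim N_j(m)+j-1=\dim (F\cap N_j(m))+m-1\leq m^2-2.\quad\square$$

Let $H=\Hilb^m\A^2$. It is smooth and irreducible of dimension $2m$, with
trivial canonical bundle. Let $\cT$ be the vector bundle on $H$ whose
fiber at $Z$ is the algebra $\cO_Z$. We use the same symbol for a sheaf or
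divisor and for its pullbacks.

Let $C^\circ\subset C_2(m)$ be the open set of pairs having a cyclic
vector. It maps to $H$ by $(A,B)\mapsto\Spec\C[A,B]$. The set of
$(A,B,v)$ with $v$ cyclic is the frame bundle of $\cT$
\cite[Chapter 1]{Na}. So $C^\circ$ is smooth of dimension $m^2+m$, the map
$C^\circ\to H$ is smooth, its fibers are $\GL_m$-orbits, and there is an
exact sequence
\begin{equation}\label{seq}
0\to\cT\to\gl_m\otimes\cO_{C^\circ}\to T_{C^\circ/H}\to 0 .
\end{equation}

Let $S=S(m)$ be the normalization of the closure of the graph of
$C^\circ\to H$ in $C_2(m)\times H$. It contains $C^\circ$ as an open set.
At any point $(A,B,Z)$ of $S$, the ideal of $Z$ vanishes on $(A,B)$ and
the cycle of $Z$ is the cycle of joint eigenvalues of $(A,B)$, because
these are closed conditions.

\begin{proposition}\label{small}
The complement of $C^\circ$ in $S$ has codimension at least $2$. The
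canonical divisor of $S$ is Cartier, of class $\det\cT$.
\end{proposition}
\pf The set of all $(A,B,Z)\in C_2(m)\times H$ whose two cycles are equal,
and consist of $s$ points of multiplicities $m_1,\ldots,m_s$, has
dimension
$$2s+\Big(m^2-\sum m_i^2\Big)+\sum(m_i^2-1)+\sum(m_i-1)=m^2+m=\dim S.$$
If $(A,B)$ has no cyclic vector, the same holds for its restriction to
one of the generalized eigenspaces. By Lemma \ref{codim} this lowers the
count by at least $2$. The second claim follows from the first and from
(\ref{seq}). $\square$

\medskip
On $S\times\C^m$, with coordinate $v$ on the second factor, consider the
homomorphism of $\cO[x,y]$-modules
$$\cT\to\cO^m,\qquad h\mapsto h(A,B)v.$$
Let $\delta$ be its determinant, $D$ the divisor of $\delta$, and
$Q:\cO^m\to\cT^*$ its transpose. Put $\cM=\coker Q$. The complement of $D$
is the frame bundle of $\cT$. By Proposition \ref{small} every component
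of $D$ dominates $S$. If $Z$ is reduced, $\delta$ is a product of $m$
independent linear forms in $v$. Hence $D$ is reduced.

By a {\em resolution} we mean a projective birational morphism $S'\to S$,
with $S'$ smooth, which is an isomorphism over the smooth locus of $S$.
For an exceptional prime divisor $E\subset S'$, let $a(E)$ be its
coefficient in $K_{S'/S}$ and let $n(E)$ be the order of $\delta$ along
$E\times\C^m$. Since $E$ does not meet $C^\circ$, we have $n(E)>0$.

Let $\Quot=\Quot^g_n$ be the scheme of quotient modules of $\C[x,y,z]^g$
of dimension $n$. The open subset of $C_3(n)\times(\C^n)^g$ where the $g$
vectors generate is a principal $\GL_n$-bundle over $\Quot_{\rm red}$
\cite[\S 3]{JS}. Thus the components $W$ of $\Quot$ correspond to the
components $T$ of $C_3(n)$ whose general module has at most $g$
generators, and
\begin{equation}\label{shift}
\dim W-(g+2)n=\dim T-(n^2+2n).
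\end{equation}
For $g=1$ we have $\Quot=\Hilb^n\A^3$.

Fix $g\geq 1$ and $e\geq m$. Let $\Phi$ be the affine space of
$g\times(g+1)$ matrices whose entries are polynomials in $x,y$ of degree
at most $e$. Let $\cP\subset\Phi\times H$ be the scheme of pairs
$(\varphi,Z)$ such that $Z$ is open and closed in the scheme defined by
the maximal minors of $\varphi$.

\begin{lemma}\label{HB}
The map $\cP\to\Phi$ is \'etale and the map $\cP\to H$ is smooth. On
$\cP$, the direct summand of $\coker\varphi$ supported on $Z$ is $\cT^*$.
Any given $Z\in H$ is in the image of $\cP$ for suitable $g$ and $e$.
\end{lemma}
\pf We use the Hilbert--Burch theorem and its version for families
\cite[\S 8]{Ha}. It gives the last claim. It also shows that the scheme of
maximal minors of a family of matrices is flat near the isolated points of
its fibers. So a deformation of $\varphi$ determines a unique deformation
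of $Z$, and $\cP\to\Phi$ is \'etale.

Conversely, every first order deformation of $Z$ comes from a deformation
$\varphi+\varepsilon\psi$. The corresponding element of
${\rm Hom}(I_Z,\cO_Z)$ is a $\C[x,y]$-linear function of $\psi$, so it
depends only on $\psi$ modulo $I_Z$. Since the polynomials of degree at
most $e$ span $\cO_Z$, the map $\cP\to H$ is smooth.

Finally, dualizing the Hilbert--Burch resolution identifies
$\coker\varphi$ near $Z$ with the dualizing module of $Z$, which is
$\cT^*$. $\square$

\section{On some arcs of commuting pairs}

The aim of this section is Proposition \ref{generic}, which computes the
dimension of any component of $\Quot$ from an arc. Fix a resolution
$S'\to S$ and put
$$\cY=\cP\times_HS\times\C^m,\qquad \cY'=\cP\times_HS'\times\C^m.$$
These are smooth over $S\times\C^m$ and $S'\times\C^m$ respectively. The
open set $\cY^\circ=\cY\setminus D$ is a principal $\GL_m$-bundle over
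$\cP$. Its points are given by $(\varphi,Z)$ and by the frame $Q$ of
$\cT^*$. Let $\omega$ be the volume form on $\cY^\circ$ which is the
product of a translation invariant volume form on $\Phi$ and of the
invariant volume form of $\GL_m$ along the fibers.

\begin{lemma}\label{form}
The divisor of $\omega$ on $\cY'$ is $K_{S'/S}-D$.
\end{lemma}
\pf Over $C^\circ$, consider the infinitesimal action
$\gl_m\otimes\cO\to T_{\cY/\cP}$. By (\ref{seq}) it is surjective onto
$T_{C^\circ/H}$, and the kernel $\cT$ of this surjection maps to the
tangent space of $\C^m$ by $h\mapsto h(A,B)v$. So its determinant is
$\delta$, and $\omega$ has divisor $-D$ over $C^\circ$. By Proposition
\ref{small} this holds on all of $\cY$. The claim follows by pullback.
$\square$

\medskip
Let $L$ be a field containing $\C$, let $\chi\in L[z]$ be nonconstant, and
let $R=\varprojlim L[z]/(\chi^k)$. This is a finite product of complete
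discrete valuation rings. An {\em arc} is a morphism
$\gamma:\Spec R\to\cY$ such that $\gamma^*\delta$ is not a zero divisor.
It lifts uniquely to $\cY'$. The {\em degree} of a divisor or of an ideal
on $\Spec R$ is the sum of its orders at the closed points, weighted by
the degrees of these points over $L$. We put
$$\kappa(\gamma)=\deg\gamma^*K_{S'/S}.$$
The $L[x,y,z]$-module $M_\gamma=\gamma^*\cM$ has dimension
$n=\deg\gamma^*D$ over $L$. By Lemma \ref{HB} it is a quotient of
$L[x,y,z]^g$, so it defines a point $[\gamma]\in\Quot(L)$. The next lemma
goes in the opposite direction, in families.

\begin{lemma}\label{present}
Let $\cO$ be a complete normal noetherian local $\C$-algebra with residue
field $\C$, and let $(\varphi,Z)\in\cP(\cO[[z]])$. Let $M$ be a quotient of
the $\cO[[z]][x,y]$-module $\cT^*$ which is finite and free over $\cO$.
Then the kernel of $\cT^*\to M$ is free of rank $m$ over $\cO[[z]]$. Each
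basis of it determines a morphism $\Spec\cO[[z]]\to\cY$ along which $Q$ is
the inclusion of the kernel.
\end{lemma}
\pf The characteristic matrix of $z$ on $M$ is a free resolution of $M$
over $\cO[[z]]$ of length one. So the kernel is free of rank $m$, and the
determinant of its inclusion is a unit times the characteristic polynomial
of $z$. Let $A,B$ be the matrices of $x,y$ on the dual of the kernel, and
let $v$ be the image of $1\in\cT$ in this dual. At the generic point of
$\Spec\cO[[z]]$ these data give a point of $\cY^\circ$. Hence $(A,B,Z)$
factors through the closure of the graph, and it lifts uniquely to $S$
because $\cO[[z]]$ is normal. $\square$

\medskip
Given an arc $\gamma$, let $\Lambda={\rm Hom}_R(\gamma^*\Omega_{\cY},R)$ be
the module of its extensions to $R[\varepsilon]$, where $\varepsilon^2=0$.
It contains $\Lambda'=\gamma^*T_{\cY'}$. Both are lattices in the tangent
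space of $\cY^\circ$ at the generic points of $\gamma$. For any such
lattice $\Lambda_1$, let $\ord\Lambda_1$ be the degree of the divisor of
the value of $\omega$ on a basis of $\Lambda_1$. If
$\Lambda_2\subset\Lambda_1$ then
$$\dim_L\Lambda_1/\Lambda_2=\ord\Lambda_2-\ord\Lambda_1.$$
By Lemma \ref{form},
\begin{equation}\label{ordT}
\ord\Lambda'=\kappa(\gamma)-n .
\end{equation}

Since $\gamma^*Q$ is injective, its cokernel stays flat when $\gamma$ is
deformed. This defines a map $\rho$ from $\Lambda$ to the tangent space of
$\Quot$ at $[\gamma]$, that is, to the module of homomorphisms from the
relations of $M_\gamma$ to $M_\gamma$. The map $\rho$ is $R$-linear,
because the construction commutes with the substitutions
$\varepsilon\mapsto r\varepsilon$, $r\in R$. So $\ker\rho$ is a lattice.

Let $G$ be the $R$-module of the vectors in $R[x,y]^g$ of degree at most
$e$ in $x,y$ which map to zero in $M_\gamma$. The module of all vectors of
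degree at most $e$ maps onto $\cT^*$, so $G$ has colength $n$ in it.

\begin{lemma}\label{kernel}
The variation of $\varphi$ maps $\ker\rho$ to $G^{g+1}$, and the kernel of
this map is contained in $\gl_m(R)$. Hence $\ord\ker\rho\geq(g+1)n$. If a
submodule of $\ker\rho$ contains $\gl_m(R)$ and maps onto $G^{g+1}$, then
it is equal to $\ker\rho$ and $\ord\ker\rho=(g+1)n$.
\end{lemma}
\pf Consider a deformation of $\gamma$ which induces the trivial
deformation of the quotient $M_\gamma$. The columns of the deformed matrix
$\varphi+\varepsilon\psi$ are relations of this quotient, so the columns
of $\psi$ lie in $G$. If $\psi=0$, then $Z$ and $\cT^*$ are not deformed,
and neither is the image of $Q$. So $Q$ is replaced by
$Q(1+\varepsilon h)$ with $h\in\gl_m(R)$. The other claims follow from the
definition of $\omega$, since $G^{g+1}$ has colength $(g+1)n$ in
$\Phi(R)$. $\square$

\begin{proposition}\label{lower}
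Let $p=\dim_L\rho(\Lambda')$. Then $p\geq(g+2)n-\kappa(\gamma)$, and
equality implies $\ker\rho\subset\Lambda'$. Moreover there is a
deformation of $\gamma$ in $\cY'$ over $L[[s_1,\ldots,s_p]]$ which induces
a closed immersion of $\Spec L[[s_1,\ldots,s_p]]$ into the completion of
$\Quot_L$ at $[\gamma]$.
\end{proposition}
\pf We have $p=\ord(\Lambda'\cap\ker\rho)-\ord\Lambda'$. So the first
claim follows from (\ref{ordT}) and Lemma \ref{kernel}.

Choose $p$ elements of $\Lambda'$ with independent images under $\rho$. As
$\cY'$ is smooth, there is a morphism
$\Spec R[[s_1,\ldots,s_p]]\to\cY'$ which extends $\gamma$ and has these
elements as its first derivatives. The cokernel of $Q$ is finite and flat
over $L[[s_1,\ldots,s_p]]$. The resulting map to $\Quot_L$ is injective on
tangent spaces, which proves the second claim. $\square$

\medskip
A $\C$-derivation $\partial$ of $L$ extends to a continuous derivation of
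$R$ with $\partial z=0$. Applying it to the lift of $\gamma$ to $\cY'$
gives an element $\partial\gamma\in\Lambda'$, and $\rho(\partial\gamma)$ is
the derivative of the point $[\gamma]$ along $\partial$.

\begin{proposition}\label{generic}
Let $\gamma_0:\Spec\C[[z]]\to\cY$ be an arc and let $W$ be an irreducible
component of $\Quot$ containing $[\gamma_0]$. There is an arc $\gamma$ over
some field $L$, not depending on the resolution, such that $[\gamma]$ lies
over the generic point of $W$, the polynomial $\chi$ is the characteristic
polynomial of $z$ on $M_\gamma$, and:
\begin{itemize}
\item[a)] the elements $\partial\gamma$ generate the $R$-module
$\Lambda'$;
\item[b)] $\dim W=(g+2)n-\kappa(\gamma)$;
\item[c)] $\deg\gamma^*\mathfrak b\leq\deg\gamma_0^*\mathfrak b$ for every
ideal $\mathfrak b\subset\cO_S$ with $\gamma_0^*\mathfrak b\neq 0$.
\end{itemize}
\end{proposition}
\pf Let $\cO$ be the normalization of the complete local ring of a branch
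of $W$ at $[\gamma_0]$. Let $M$ be the universal quotient over $\cO$, and
let $\chi\in\cO[z]$ be the characteristic polynomial of $z$ on $M$.

The vectors in $\cO[[z]][x,y]^g$ of degree at most $e$ map onto $M$, by
Nakayama's lemma. As in Lemma \ref{present}, the kernel is free over
$\cO[[z]]$; let $u_1,\ldots,u_l$ be a basis. Since $M$ is flat, the columns
of $\gamma_0^*\varphi$ lift to elements $\varphi_0,\ldots,\varphi_g$ of
this kernel. Introduce variables $t=(t_{ij})$ and let $\varphi$ be the
matrix with columns $\varphi_i+\sum_jt_{ij}u_j$. As $\cP\to\Phi$ is
\'etale, $\varphi$ determines a point of $\cP(\cO[[t,z]])$ extending the one
given by $\gamma_0$. The module $M\otimes_{\cO}\cO[[t]]$ is a quotient of
$\coker\varphi$ supported on $Z$, hence a quotient of $\cT^*$. Lift the
basis $\gamma_0^*Q$ to a basis $Q_1$ of the kernel. Let $t'$ be an
$m\times m$ matrix of further variables and put $Q=Q_1(1+t')$. Lemma
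\ref{present} gives a morphism
$$\Spec\cO[[t,t',z]]\to\cY$$
which specializes to $\gamma_0$. Let $L$ be the field of fractions of
$\cO[[t,t']]$. Weierstrass division by the powers of $\chi$ defines a
homomorphism $\cO[[t,t',z]]\to R$, and so an arc $\gamma$ with
$M_\gamma=M\otimes_{\cO}L$.

By the preparation theorem, the pullback of $\mathfrak b$ to
$\cO[[t,t',z]]$ contains a monic polynomial in $z$ of degree
$\deg\gamma_0^*\mathfrak b$. This proves c).

Let $\Lambda''\subset\Lambda'$ be the submodule generated by the elements
$\partial\gamma$. The derivatives of $\gamma$ with respect to $t$ and $t'$
lie in $\ker\rho$, because $M$ does not depend on these variables. Those
with respect to $t'$ generate $\gl_m(R)$, and those with respect to $t$
map to a basis of $G^{g+1}$. By Lemma \ref{kernel},
$$\ker\rho\subset\Lambda'',\qquad \ord\ker\rho=(g+1)n.$$

Choose a system of parameters of the local ring of $W$ at $[\gamma_0]$.
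The ring $\cO$ is finite over the power series ring in these parameters,
so the partial derivatives with respect to them extend to $L$. They give
$\dim W$ independent tangent vectors at $[\gamma]$. On the other hand
$\Quot_L$ has dimension $\dim W$ at $[\gamma]$. Hence, by Proposition
\ref{lower},
$$\dim W\leq\dim_L\rho(\Lambda'')\leq\dim_L\rho(\Lambda')\leq\dim W .$$
Therefore $\Lambda''=\Lambda'$, which is a). Moreover
$\dim W=\ord\ker\rho-\ord\Lambda'$, which is b) by (\ref{ordT}).
$\square$

\section{Proof of the correspondence between components and divisors}

Let $E$ be an exceptional prime divisor of a resolution $S'\to S$, and let
$n=n(E)$. Let $U_E$ be the dense open subset of $E\times\C^m$ where $E$ is
smooth and which meets no other component of the pullback of $D$. We say
that a morphism
$$\gamma:\Spec L[[z-c]]\to S'\times\C^m,\qquad c\in L,$$
is {\em transversal to $E$} if its closed point lies in $U_E$ and it meets
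$E\times\C^m$ with multiplicity one. Then $\kappa(\gamma)=a(E)$, and
$M_\gamma$ has dimension $n$.

The module $M_\gamma$ is killed by $(z-c)^n$, so it depends only on $c$
and on $\gamma$ modulo $(z-c)^{n+1}$. These data are parametrized by a
smooth irreducible variety, over which the modules $M_\gamma$ form a vector
bundle. We define $T(E)\subset C_3(n)$ to be the closure of the set of
triples of matrices of $x,y,z$ on these modules, in all bases. It is
irreducible, and the third matrix of each of its triples has only one
eigenvalue.

\begin{lemma}\label{TE}
We have $\dim T(E)\geq n^2+2n-a(E)$. If $a(E)\leq 0$ then $n\geq 2$.
\end{lemma}
\pf Take a morphism $\gamma$ transversal to $E$, with $L=\C$ and $c=0$. By
Lemma \ref{HB} it lifts to $\cY'$ for suitable $g$ and $e$. Its
deformations in $\cY'$ are again transversal to $E$. So the first claim
follows from Proposition \ref{lower}, by the count which gives
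(\ref{shift}).

Suppose that $a(E)\leq 0$ and $n=1$. Then
$\Quot=\A^3\times\mathbb P^{g-1}$ is smooth of dimension $g+2$. By
Proposition \ref{lower}, $\rho(\Lambda')$ is its whole tangent space and
$\ker\rho\subset\Lambda'$. Hence $\Lambda'=\Lambda$. This means that
$\gamma^*\Omega_{\cY}\to\gamma^*\Omega_{\cY'}$ is surjective, so that
$\cY'\to\cY$ is unramified at the closed point of $\gamma$. That is
impossible, since $E$ is exceptional. $\square$

\medskip
A {\em minimal model over $S$} is a projective birational morphism
$\mu:S^{\min}\to S$ such that $S^{\min}$ is $\mathbb Q$-factorial with
terminal singularities and $K_{S^{\min}}$ is $\mu$-nef. Minimal models
exist by \cite{BCHM}. Put $\Delta=-K_{S^{\min}/S}$. By the negativity lemma
\cite[Lemma 3.39]{KM} we have $\Delta\geq 0$. It follows that $\mu$ is an
isomorphism over the smooth locus of $S$. By the relative base point free
theorem \cite[Theorem 3.24]{KM}, there are an integer $k>0$ and an ideal
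$\mathfrak b\subset\cO_S$ such that $k\Delta$ is Cartier and
\begin{equation}\label{ideal}
\mathfrak b\,\cO_{S^{\min}}=\cO_{S^{\min}}(-k\Delta).
\end{equation}

\begin{theorem}\label{main}
\begin{itemize}
\item[i)] Let $n\geq 2$, and let $T$ be an elementary component of $C_3(n)$
whose general module has at most $g$ generators. Let $m=n^2g(g+1)/2$. Then
$T=T(E)$ for an exceptional prime divisor $E$ which occurs on every
resolution of $S(m)$.
\item[ii)] Let $m\geq 1$, let $E$ be an exceptional prime divisor of a
minimal model over $S(m)$, and let $n=n(E)$. Then $n\geq 2$ and $T(E)$ is
an elementary component of $C_3(n)$.
\end{itemize}
In both cases $\dim T(E)=n^2+2n-a(E)$.
\end{theorem}
\pf i) Let $W$ be the component of $\Quot$ corresponding to $T$. After a
translation, it contains a module $M$ supported at the origin. Let
$\varphi$ be the $g\times(g+1)$ matrix with $x^n$ in the positions $(i,i)$,
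$y^n$ in the positions $(i,i+1)$, and zeros elsewhere. Its maximal minors
generate the ideal $(x^n,y^n)^g$, of colength $m$, and $M$ is a quotient of
$(\coker\varphi)[[z]]$. By Lemma \ref{present} we have $M=M_{\gamma_0}$ for
an arc $\gamma_0$ over $\C$. Let $\gamma$ be the arc given by Proposition
\ref{generic}. Since $T$ is elementary, $\chi=(z-c)^n$ with $c\in L$, and
$R=L[[z-c]]$.

Let $S'$ be any resolution. Let $P\in\cY'(L)$ be the closed point of
$\gamma$, and let $\Sigma\subset\cY'$ be the closure of its image. Then
$\delta$ vanishes on $\Sigma$. For a derivation $\partial$ of $L$, the
value of $\partial\gamma$ at $z=c$ is
$$\partial P-(\partial c)\,\dot\gamma(c),$$
where $\dot\gamma$ is the derivative with respect to $z$. By a) of
Proposition \ref{generic}, these vectors span the tangent space of $\cY'$
at $P$. The vectors $\partial P$ are tangent to $\Sigma$. Hence $\Sigma$
is a prime divisor, and $\gamma$ meets it transversally at its generic
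point.

It follows that $\delta$ has order $n\geq 2$ along $\Sigma$. As $D$ is
reduced on $\cY$, the divisor $\Sigma$ is exceptional over $\cY$. So it is
a component of the inverse image of an exceptional prime divisor $E$ of
$S'$. The image of $\gamma$ in $S'\times\C^m$ is transversal to $E$, and
$n(E)=n$. Since $[\gamma]$ lies over the generic point of $W$, we get
$T\subset T(E)$. As $T(E)$ is irreducible, $T=T(E)$. The formula for the
dimension follows from b) of Proposition \ref{generic} and (\ref{shift}).

Finally, the valuation $\ord_E$ of the function field of $S$ is the order
along $\gamma$. It does not depend on $S'$, because $\gamma$ does not. So
the same divisor occurs on every resolution.

\smallskip
ii) Choose a resolution $S'$ which factors through $S^{\min}$, and regard
$E$ as a divisor of $S'$. We have $a(E)\leq 0$, so $n\geq 2$ by Lemma
\ref{TE}. Take a morphism $\gamma_0$ transversal to $E$, with $L=\C$ and
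$c=0$, and lift it to $\cY'$ for suitable $g$ and $e$. By (\ref{ideal}),
$$\deg\gamma_0^*\mathfrak b=-k\,a(E).$$

Let $W$ be any component of $\Quot$ containing $[\gamma_0]$, and let
$\gamma$ be the arc given by Proposition \ref{generic}. Since $S^{\min}$ is
terminal, $K_{S'/S}\geq-\Delta$ on $S'$. By (\ref{ideal}) and c) of
Proposition \ref{generic},
$$-\kappa(\gamma)\leq\frac1k\deg\gamma^*\mathfrak b
\leq\frac1k\deg\gamma_0^*\mathfrak b=-a(E).$$
By b) of the same proposition, $\dim W\leq(g+2)n-a(E)$. Hence, by
(\ref{shift}), every component of $C_3(n)$ through a triple of
$M_{\gamma_0}$ has dimension at most $n^2+2n-a(E)$.

The variety $T(E)$ contains such a triple, and by Lemma \ref{TE} it has at
least this dimension. So it is a component, of dimension exactly
$n^2+2n-a(E)$. Being a component, it is stable under linear substitutions
of the three matrices. Since its third matrix has only one eigenvalue, so
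have the other two, and $T(E)$ is elementary. $\square$

\begin{corollary}\label{hilb}
For $n\geq 2$, every elementary component of $\Hilb^n\A^3$ comes from a
divisor $E$ with $n(E)=n$ which occurs on all resolutions of $S(n^2)$, and
has dimension $3n-a(E)$.

Conversely, let $E$ be an exceptional prime divisor of a minimal model
over $S(m)$, at whose general point $Z$ is a local complete intersection.
Then $E$ gives a nonsmoothable elementary component of
$\Hilb^{n(E)}\A^3$, of dimension $3n(E)-a(E)$.
\end{corollary}
\pf For the first claim take $g=1$ in i) of Theorem \ref{main} and use
(\ref{shift}). If $Z$ is a local complete intersection then $\cO_Z^*$ is a
cyclic module. So in the second claim the general module of $T(E)$ is
cyclic, and we apply ii) of Theorem \ref{main}. $\square$

\begin{corollary}\label{last}
\begin{itemize}
\item[1)] The least $n$ for which $C_3(n)$ has a nonprincipal component of
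dimension at least $n^2+2n$ is the minimum of $n(E)$, taken over all $m$
and all exceptional divisors $E$ of resolutions of $S(m)$ with
$a(E)\leq 0$.
\item[2)] If an elementary component of $C_3(n)$ has dimension less than
$n^2+2n$, then the center of its divisor on any minimal model $S^{\min}$
lies in the singular locus of $S^{\min}$.
\end{itemize}
\end{corollary}
\pf 1) If $a(E)\leq 0$ and $n=n(E)$, then by Lemma \ref{TE} we have
$n\geq 2$ and $\dim T(E)\geq n^2+2n$. The third matrix has only one
eigenvalue on $T(E)$, so $T(E)$ is not contained in the principal
component. Conversely, a nonprincipal component of dimension at least
$n^2+2n$ has an elementary summand of size $n'$, with $2\leq n'\leq n$,
whose dimension is at least $n'^2+2n'$. We apply i) of Theorem \ref{main}
to this summand.

2) The divisor $E$ of the component has $a(E)>0$, so it is not a divisor
of $S^{\min}$. It occurs on every resolution of $S$, in particular on one
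which is an isomorphism over the smooth locus of $S^{\min}$. $\square$

\medskip\noindent
{\bf Remark.} Iarrobino's family in $\Hilb^{78}\A^3$ has dimension
$235>3\cdot 78$ \cite{Ia}. By Corollary \ref{hilb}, some $S(m)$ therefore
has a divisor of negative discrepancy. The minimal models over this $S(m)$
have exceptional divisors, so part ii) of Theorem \ref{main} is not
vacuous.

\end{document}
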